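\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Flbar}{\overline{\F}_l}
\newcommand{\Qlbar}{\overline{\Q}_l}
\newcommand{\Zlbar}{\overline{\Z}_l}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}

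\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{subsection}

\begin{document}
\title[Constructing ordinary automorphic forms]{Constructing ordinary
automorphic forms: a Plancherel density theorem modulo $l$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hecke eigenvalues of mod $l$ automorphic forms on a
definite adjoint group of any type become Zariski dense in level towers
prime to $l$. In particular, for any prime $l$ above which the group is
unramified, there are ordinary forms of every weight and tame type, and the
number of Hida families is unbounded.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}\label{sec:intro}
Fix a totally real field $F$ and a prime $l$. Barnet-Lamb, Gee and Geraghty
\cite{BLGG1,BLGG2} showed that a modular $\rhobar:G_F\to\GL_2(\Flbar)$ which
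is reducible at the places above $l$ has an ordinary modular lift, provided
that $l$ is odd and the image is not too small. Their theorem takes $\rhobar$
as given. It leaves open how plentiful such $\rhobar$ are, and for a general
group it is not clear that there is even one ordinary form of a given weight.

The usual sources of ordinary forms (theta series, Eisenstein congruences,
forms which are Steinberg at $l$) yield only special forms or special
weights. Potential modularity can prescribe $\rhobar$ locally \cite{Cal}, but
it changes $F$. The trace formula shows that Hecke eigenvalues equidistribute
for the Plancherel measure \cite{Ser,Shi}, which is enough to show that few
modular Jacobians are supersingular \cite{KMRX}. However, equidistribution in
$\C$ does not detect $l$-adic units; see \cite[\S2]{BG} for computations
modulo $l$.

We prove a density theorem modulo $l$, with the Zariski topology in place of
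the complex one. Let $G\neq1$ be an adjoint semisimple group over $F$ with
$G(F\otimes\R)$ compact. Let $\Sigma$ be a finite set of finite places,
containing those above $l$, at which $G$ is unramified. Let $q\notin\Sigma$ be
a finite place at which $G$ is split, and let $\Delta$ be a small compact open
subgroup of a split maximal torus of $G(F_q)$. A statement holds for
\emph{almost all} finite order characters $\chi$ of $\Delta$ if there is a
finite set $E\subset\Delta\setminus\{1\}$ such that it holds whenever
$\chi(x)\ne1$ for all $x\in E$. The excluded characters have density zero, and
they are finite in number if $\Delta\cong\Z_p$.

Call an eigenform for the (normalised) $U$-operators at $\Sigma\cup\{q\}$
\emph{ordinary} if its eigenvalues are $l$-adic units. Their reductions give a
point of a torus $\mathbb{T}$ over $\Flbar$, on which we fix coordinates.

\begin{ithm}\label{thm:intro general}
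Fix any algebraic weight $\xi$, and any level and type $\tau$ away from
$\Sigma\cup\{q\}$. Let $A_\xi(\chi)\subset\mathbb{T}$ be the finite set of
points given by ordinary eigenforms of weight $\xi$ and type $\tau$, with
Iwahori level at $\Sigma$ and nebentypus $\chi$ at $q$. Let $d\geq0$.

Then for almost all $\chi$, the set $A_\xi(\chi)$ is non-empty and lies on no
hypersurface of degree at most $d$.
\end{ithm}

(Precise definitions are in Sections \ref{sec:det} and \ref{sec:general}.)
Since any $d$ points lie on a hypersurface of degree $d$, the number of
pairwise incongruent ordinary forms exceeds any given bound for almost all
$\chi$. The same is therefore true of the number of Hida families. The theorem
applies to exceptional groups, to $l=2$, and to $l$ ramified in $F$, and $\tau$
may be a supercuspidal type. For $\GL_2$ we obtain the following.

\begin{ithm}\label{thm:intro GL2}
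Let $\delta:G_F\to\Flbar^\times$ be a totally odd character, and let $\Sigma$
be a finite set of finite places containing those above $l$ and those at which
$\delta$ ramifies. For each $v\in\Sigma$ fix a character
$\alpha_v:\cO_v^\times\to\Flbar^\times$. Let $q\notin\Sigma$ be a place with
$F_q=\Q_p$ and $p\ge5$. Let $\Sigma'$ be empty if $[F:\Q]$ is even, and consist
of one further finite place otherwise. Fix $N\ge1$ and a non-zero
$\Phi\in\Flbar[X_v:v\in\Sigma]$.

Then for all but finitely many characters $\chi:1+p\Z_p\to\Flbar^\times$, there
are at least $N$ pairwise non-isomorphic $\rhobar:G_F\to\GL_2(\Flbar)$ such
that:
\begin{enumerate}
\item $\rhobar$ has determinant $\delta$, is unramified at all finite places
outside $\Sigma\cup\Sigma'\cup\{q\}$, and has a modular lift of weight $0$
which is ordinary at all places $v|l$.
\item For $v\in\Sigma\cup\{q\}$, the restriction $\rhobar|_{G_{F_v}}$ has a
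one-dimensional subquotient $\phi_v$, which is a subrepresentation if $v|l$. We
have $\phi_v|_{\cO_v^\times}=\alpha_v$ for $v\in\Sigma$,
$\phi_q|_{1+p\Z_p}=\chi$, and $\Phi((\phi_v(\varpi_v))_{v\in\Sigma})\neq0$.
\item The image of $\rhobar$ contains a conjugate of $\SL_2(\F_{l^s})$ for some
$s\ge N$.
\end{enumerate}
\end{ithm}

The statements are modelled on Washington's theorem on $L$-values modulo $l$
\cite{Was}, and we use Sinnott's idea \cite{Sin} of treating the values of
$\chi$ as independent variables. In Section \ref{sec:det} we write the
characteristic polynomials of the $U$-operators, for all $\chi$ at once, as
specialisations of a single infinite product. This is a relative of the class
number formula for the Fredholm series of $U_l$ in \cite[Appendix I]{Col}. The
difficulty is that the exponents in the product are essentially class numbers,
whose divisibility by $l$ is hard to control even for imaginary quadratic
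fields \cite{Wil15}. Because we use determinants rather than traces, we only
need these numbers to have \emph{bounded} $l$-adic valuation along $l$-power
powers of one generic element of $G(F)$. We prove this in Section
\ref{sec:tori}, and deduce the two theorems in Sections \ref{sec:general} and
\ref{sec:GL2}. Related results are those of Hida \cite{Hid14} on the
transcendence of Hecke operators when the $l$-adic weight varies, and of
Raynaud \cite{Ray} on the ordinarity of abelian covers of a fixed curve.

Our method falls short of what should be true in two ways. It does not show
that a positive proportion of forms are ordinary, although one expects nearly
all of them to be. Nor does it show that every point of $\mathbb{T}$ occurs for
some $\chi$.

\subsection{Notation}
We write $G_M$ for the absolute Galois group of a field $M$, and $\A_f$ for the
finite adeles of $F$. For each finite place $v$ we let $\cO_v$ be the integers
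of $F_v$, and we fix a uniformiser $\varpi_v$ \emph{lying in $F$} and an
embedding $\Fbar\hookrightarrow\Fbar_v$. We identify $\Qlbar$ with $\C$. All
characters are continuous. Galois characters are identified with characters of
$F_v^\times$ or of the ideles by class field theory, with uniformisers
corresponding to geometric Frobenii. The cyclotomic character is $\varepsilon$.
As in \cite{BLGG2}, \emph{weight $0$} means potentially crystalline with
Hodge--Tate weights $\{0,1\}$, where $\varepsilon$ has weight $-1$.

Two elements of a reductive group whose centralisers are tori are \emph{stably
conjugate} if they are conjugate over an algebraic closure. We write $[x]$ for
the element of a group ring given by a group element $x$.

\section{A universal determinant}\label{sec:det}
\subsection{}
In order to include $\GL_2$ we allow a centre. From now on $G$ is a connected
reductive group over $F$ whose centre $Z$ is a split torus (possibly trivial).
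We assume that $\Gb=G/Z$ is non-trivial and that $\Gb(F\otimes\R)$ is compact.
A bar denotes the image in $\Gb$. The map $G\to\Gb$ is surjective on points
over $F$, $F_v$ and $\A_f$. Let $\Sigma$ and $q$ be as in the introduction, put
$S=\Sigma\cup\{q\}$, and let $p\neq l$ be the residue characteristic of $q$.

For $v\in S$ choose a reductive model of $G$ over $\cO_v$, with opposite Borel
subgroups $B_v=T_vN_v$ and $B_v^-=T_vN_v^-$. For $0\le b\le n$ and $n\ge1$ let
$I_v(b,n)$ be the group of elements of $G(\cO_v)$ which lie in $B_v$ modulo
$\varpi_v^n$ and in $N_v$ modulo $\varpi_v^b$. Fix $c\ge1$ such that the image
of $I_q(c,c)$ in $\Gb(F_q)$ is torsion-free; any large $c$ will do. Put
\[
\Delta=\ker\big(\Tb_q(\cO_q)\to\Tb_q(\cO_q/\varpi_q^c)\big),\qquad
\Lambda=\bigoplus_{v\in S}\Hom_{F_v}(\mathbb{G}_m,\Tb_v),
\]
and $\mathbb{T}=\Hom(\Lambda,\Flbar^\times)$. Let $\Lambda^+$ and
$\Lambda^{++}$ be the dominant and strictly dominant elements of $\Lambda$.
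Lift the elements of $\Lambda$ homomorphically to cocharacters of the $T_v$,
and write $\varpi^\lambda=(\lambda_v(\varpi_v))_{v\in S}$.

Let $\cO$ be the integers of a finite extension of $\Q_l$, with residue field
$k$. We fix the following data.
\begin{itemize}
\item A character $\theta:\prod_{v\in\Sigma}T_v(\cO_v/\varpi_v^{r})\to
\cO^\times$, for some $r\ge1$.
\item A finite order character $\psi:Z(F)\backslash Z(\A_f)\to\cO^\times$,
unramified outside $\Sigma$, which agrees with $\theta$ on
$\prod_{v\in\Sigma}Z(\cO_v)$.
\item A compact open subgroup $K^S=\prod_{v\notin S}K_v$ of $G(\A_f^S)$, and a
smooth representation $\tau=\otimes_v\tau_v$ of $\Kb^S$ on a non-zero finite
free $\cO$-module, with $\tau_v$ the trivial character for all but finitely
many $v$.
\end{itemize}
For $n\ge c$ put
\[
J_n=Z(\A_f)\,K^S\,I_q(c,n)\prod_{v\in\Sigma}I_v(0,r),\qquad J=J_c.
\]
The group $\Gb(F)$ acts on $G(\A_f)/J_n$ with finitely many orbits. The
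stabilisers are finite and torsion-free, so the action is free.

Let $\chi:\Delta\to\Zlbar^\times$ have finite order, and let $n\geq c$ be
minimal such that $\chi$ factors through reduction modulo $\varpi_q^n$. Then
$\omega_\chi=\psi\theta\chi\otimes\tau$ is a representation of $J_n$. We let
$\cS(\chi)$ be the module of functions
\[
f:G(F)\backslash G(\A_f)\to\tau\otimes\Zlbar,\qquad
f(gj)=\omega_\chi(j)^{-1}f(g)\quad(j\in J_n).
\]
It is finite free over $\Zlbar$.

Put $N_0=\prod_{v\in S}N_v(\cO_v)$. By the Iwahori decomposition, for
$\lambda\in\Lambda^+$ we have
\[
J_n\varpi^\lambda J_n=\coprod_{u\in N_0/\varpi^\lambda N_0\varpi^{-\lambda}}
u\varpi^\lambda J_n .
\]
The union of these double cosets is a monoid, and $\omega_\chi$ extends
multiplicatively to it with $\omega_\chi(\varpi^\lambda)=1$. The operators
$U_\lambda f(g)=\sum_uf(gu\varpi^\lambda)$ on $\cS(\chi)$ satisfy
$U_\lambda U_\mu=U_{\lambda+\mu}$. We let $A(\chi)$ be the set of
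$a\in\mathbb{T}$ for which some non-zero $f\in\cS(\chi)\otimes\Flbar$ satisfies
$U_\lambda f=a(\lambda)f$ for all $\lambda\in\Lambda^+$.

The next lemma is standard.

\begin{lem}\label{lem:local}
Let $v\in S$, let $I$ be the image of some $I_v(b,n)$ in $\Gb(F_v)$, and let
$t_0=\lambda_v(\varpi_v)$ with $\lambda_v$ strictly dominant.
\begin{enumerate}
\item Every $h\in It_0I$ is $I$-conjugate to an element $t$ of
$t_0(\Tb_v(F_v)\cap I)$. The centraliser of $t$ is $\Tb_v$. Moreover $t$ is the
only element of $\Tb_v(F_v)$ which is stably conjugate to $h$ and has
$|\alpha(t)|<1$ for all positive roots $\alpha$.
\item For any $t\in t_0(\Tb_v(F_v)\cap I)$, the set of $g\in\Gb(F_v)$ with
$g^{-1}tg\in It_0I$ is $\Tb_v(F_v)I$.
\end{enumerate}
\end{lem}
\begin{proof}
Give the flag varieties the metrics defined by congruence modulo powers of
$\varpi_v$. On the compact set $IB_v/B_v=N_v^-(\varpi_v^n\cO_v)B_v/B_v$ the
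group $I$ acts by isometries and $t_0^{-1}$ acts as a strict contraction. So
$h^{-1}$ has a fixed point there, and after conjugating by $I$ we have
$h\in\overline{B}_v(F_v)$. In the same way $h$ has a fixed point on
$N_v(\cO_v)B_v^-/B_v^-$, so after a further conjugation by $N_v(\cO_v)$ we have
$h\in\Tb_v(F_v)$. Since
\[
It_0I=N_v(\cO_v)\,t_0(\Tb_v(F_v)\cap I)\,N_v^-(\varpi_v^n\cO_v),
\]
this conjugate lies in $t_0(\Tb_v(F_v)\cap I)$. The rest of (1) holds because
the valuation of $t$ lies in the open dominant chamber.

In (2), part (1) gives $i\in I$ with $(gi)^{-1}t(gi)=t$, so
$gi\in\Tb_v(F_v)$. The reverse inclusion is clear.
\end{proof}

For $\lambda\in\Lambda^{++}$ let $P(\lambda)$ be the finite set of
$\Gb(F)$-orbits of pairs
\[
(\gamma,g)\in\Gb(F)\times G(\A_f)/J,\qquad g^{-1}\gamma g\in J\varpi^\lambda J.
\]
To such a pair we attach the following.
\begin{itemize}
\item The element $e(\gamma)\in\Tb_q(F_q)$ given by Lemma \ref{lem:local}(1) at
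$q$, and the element $x(\gamma)=e(\gamma)\lambda_q(\varpi_q)^{-1}$ of $\Delta$.
\item The matrix $M(\gamma,g)=\omega_1(g^{-1}\gamma g)$. It is well-defined up
to conjugacy, and independent of the lift of $\gamma$ to $G(F)$.
\end{itemize}
Let $\Delta^\alg\subset\Delta$ be the subgroup on which all roots take values
in $\Fbar$. As $\varpi_q\in F$, we have $x(\gamma)\in\Delta^\alg$.

\begin{lem}\label{lem:trace}
For $\lambda\in\Lambda^{++}$ and every $\chi$,
\[
\tr(U_\lambda\,|\,\cS(\chi))=\sum_{(\gamma,g)\in P(\lambda)}
\chi(x(\gamma))\tr M(\gamma,g).
\]
\end{lem}
\begin{proof}
Summing the diagonal blocks of $U_\lambda$ gives
$\sum\tr\omega_\chi(g^{-1}\gamma g)$, taken over the analogue of $P(\lambda)$
with $J_n$ in place of $J$. We compare the two sets using Lemma
\ref{lem:local}. At either level, the condition at $q$ can be met exactly when
$\gamma$ is $\Gb(F_q)$-conjugate to an element of $\lambda_q(\varpi_q)\Delta$,
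and the possible components of $g$ at $q$ then form a torsor under
$\Tb_q(F_q)/\Delta$. So the natural map to $P(\lambda)$ is a bijection.
Finally, $\omega_\chi(g^{-1}\gamma g)=\chi(x(\gamma))M(\gamma,g)$ by Lemma
\ref{lem:local}(1).
\end{proof}

Fix a finite set $\Xi\subset\Lambda^{++}$. For each $\lambda\in\Xi$ draw an
edge labelled $\lambda$ from $gJ$ to $g'J$ whenever
$g^{-1}g'\in J\varpi^\lambda J$. If
$g^{-1}g'\in J\varpi^{\lambda_1+\dots+\lambda_m}J$ with $\lambda_i\in\Xi$, then
exactly one path from $gJ$ to $g'J$ has labels $\lambda_1,\dots,\lambda_m$.

The quotient by $\Gb(F)$ is a finite directed graph. Its closed paths with
labels $\lambda_1,\dots,\lambda_m$ correspond bijectively to the pairs
$(\gamma,g)\in P(\lambda_1+\dots+\lambda_m)$: the lifted path runs from $gJ$ to
$\gamma gJ$. Moving the starting point changes neither $x(\gamma)$ nor the
conjugacy class of $M(\gamma,g)$. Traversing the path $b$ times replaces both
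by their $b$-th powers.

By a \emph{cycle} we mean a closed path, taken up to its starting point, which
is not an iterate of a shorter one. For indeterminates $C_\lambda$
($\lambda\in\Xi$) put
\begin{equation}\label{eq:product}
\cD(C)=\prod_{\text{cycles}}
\det\big(1-C_{\lambda_1}\cdots C_{\lambda_m}[x(\gamma)]M(\gamma,g)\big)
\in\cO[\Delta^\alg][[C]].
\end{equation}

\begin{prop}\label{prop:det}
For every $\chi$ we have
$\chi(\cD)=\det(1-\sum_{\lambda\in\Xi}C_\lambda U_\lambda\,|\,\cS(\chi))$.
\end{prop}
\begin{proof}
A cycle of length $m$ has $m$ starting points, and every closed path is
uniquely an iterate of a cycle with a starting point. Hence
\[
-\log\cD=\sum_{m\ge1}\frac1m\sum_{\lambda_1,\dots,\lambda_m\in\Xi}
C_{\lambda_1}\cdots C_{\lambda_m}
\sum_{P(\lambda_1+\dots+\lambda_m)}[x(\gamma)]\tr M(\gamma,g).
\]
By Lemma \ref{lem:trace}, $\chi$ takes this to
$\sum_m\frac1m\tr\big((\sum_\lambda C_\lambda U_\lambda)^m\big)$.
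\end{proof}

\section{Generic tori}\label{sec:tori}
\subsection{}
Let $W$ be the Weyl group of $\Gb$. If $(\gamma,g)\in P(\lambda)$, we regard
$e(\gamma)$ as a homomorphism from the root lattice to $\Fbar^\times$. Both $W$
and $G_F$ act on such homomorphisms, and the actions commute. Suppose that $G$
splits over a finite Galois extension $L/F$. Then $G_L$ acts on the characters
of the centraliser of $\gamma$ through its Weyl group, so
$G_L\cdot e(\gamma)\subset W\cdot e(\gamma)$.

\begin{prop}\label{prop:bounded}
Let $\lambda\in\Lambda^{++}$ and let $L$ be as above. There are $n\ge1$ and
$(\gamma,g)\in P(n\lambda)$ with the following properties.
\begin{enumerate}
\item $G_L\cdot e(\gamma)=W\cdot e(\gamma)$.
\item For $b\geq1$ let $H(b)$ be the sum of $\tr M(\gamma',g')$ over those
$(\gamma',g')\in P(bn\lambda)$ with $\gamma'$ stably conjugate to $\gamma^b$.
Then for large $j$ the number $H(l^{2j})$ is non-zero, and its $l$-adic
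valuation is independent of $j$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Kb=\prod_v\Kb_v$ be the image of $J$ in $\Gb(\A_f)$, and let $S_\tau$ be
the finite set of $v\notin S$ at which $\tau_v$ is not the trivial character.

\emph{Step 1: the choice of $\gamma$.} We construct a generic torus in the
usual way (cf.\ \cite{PrR}). For each conjugacy class of $W$ choose a different
finite place outside $S\cup S_\tau$ which splits completely in $L$. The
conjugacy class of the centraliser of a regular semisimple element of
$\operatorname{Lie}\Gb(F_v)$ is locally constant. So weak approximation in the
Lie algebra gives a maximal $F$-torus $T\subset\Gb$ such that:
\begin{itemize}
\item for $v\in S$, we have $T=g_v\Tb_vg_v^{-1}$ with $g_v\in\Gb(F_v)$;
\item for $v\in S_\tau$, the torus $T$ is elliptic over $F_v$ (such tori exist
by \cite[Theorem 6.21]{PlR});
\item at the place attached to a conjugacy class, $T$ is unramified with
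Frobenius in that class.
\end{itemize}
The image of $G_L$ in $W$ then meets every conjugacy class, so it is all of
$W$.

Put $g=(g_v)_{v\in S}$ and $K_T=T(\A_f)\cap g\Kb g^{-1}$. The group
$T(F)\backslash T(\A_f)/K_T$ is finite, so there are $n\ge1$ and
$\gamma\in T(F)$ with $\gamma\in(g\varpi^{n\lambda}g^{-1})K_T$. Then
$(\gamma^b,g)\in P(bn\lambda)$ for all $b\ge1$. By Lemma \ref{lem:local} each
$\gamma^b$ has centraliser $T$, and (1) holds for each $\gamma^b$. We are
therefore free to replace $\gamma$ by a power.

\emph{Step 2: a product formula.} The $\Gb(F)$-conjugacy classes in the stable
class of $\gamma^b$ are indexed by $\ker(H^1(F,T)\to H^1(F,\Gb))$. The same
holds over $F_v$; call the local kernel $Y_v$. For real $v$ it is trivial,
because $\Gb(F_v)$ is compact. We claim that every family $(y_v)\in\prod Y_v$
with almost all $y_v$ trivial comes from exactly $h_T$ global classes. Here
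$h_T$ is the order of the finite group $\ker(H^1(F,T)\to\prod_vH^1(F_v,T))$.

By Tate--Nakayama duality, the obstruction to $(y_v)$ coming from $H^1(F,T)$ is
the sum of its local invariants in the coinvariants $X_*(T)_{G_F}$. The image
of this obstruction in $\pi_1(\Gb)_{G_F}$ vanishes, since local invariants are
functorial for $T\to\Gb$ (see \cite{Kot,Bor}). As $\Gb$ is adjoint, we have
$(1-s_\alpha)X_*(T)=\Z\alpha^\vee$ for each root $\alpha$, so
$X_*(T)_W=\pi_1(\Gb)$. The image of $G_F$ contains $W$, and therefore
$X_*(T)_{G_F}=\pi_1(\Gb)_{G_F}$. So the obstruction vanishes and $(y_v)$ has
$h_T$ preimages in $H^1(F,T)$. Each is locally trivial in $H^1(F,\Gb)$, hence
trivial by the Hasse principle for adjoint groups \cite[Theorem 6.22]{PlR}.
This proves the claim.

Now $\tr M(\gamma',g')$ is the product of $\tr\tau(g'^{-1}\gamma'g')$ and a
root of unity coming from $\psi\theta$. This root of unity depends only on the
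stable class of $\gamma'$. Indeed, centralisers being tori, stably conjugate
elements have stably conjugate lifts to $G(F)$. At $v\in\Sigma$ the local
factor is computed on the conjugate of the lift in $T_v(F_v)$ given by Lemma
\ref{lem:local}(1). At $v\notin\Sigma$ it is $\psi_v(z_v)$, where
$z_v\in Z(F_v)/Z(\cO_v)$ is determined by the image of the lift in the
abelianisation of $G$.

Give $\Kb_v$ and the maximal compact subgroup of $T(F_v)$ volume $1$, and
transport the latter measure to stably conjugate tori. Let $f_v$ be the
characteristic function of $\Kb_v\lambda_v(\varpi_v)^{bn}\Kb_v$ if $v\in S$,
and let it be $\tr\tau_v$ extended by zero if $v\notin S$. Let $SO_v(b)$ be the
sum of the orbital integrals of $f_v$ over the $\Gb(F_v)$-conjugacy classes in
the stable class of $\gamma^b$. Unfolding the sum over $g'$ and using the
claim, we obtain
\begin{equation}\label{eq:class number}
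H(b)=(\text{a root of unity})\cdot h_T\cdot\vol(T(F)\backslash T(\A_f))
\prod_{v\nmid\infty}SO_v(b).
\end{equation}
For each $b$, all but finitely many factors equal $1$ (see \cite[\S7]{Kot}).

\emph{Step 3: the local factors.} If $v\in S$, then Lemma \ref{lem:local} shows
that $SO_v(b)=\vol(\Tb_v(F_v)\cap\Kb_v)^{-1}$, which does not depend on $b$.
None of the remaining places divides $l$.

Let $v\in S_\tau$. After replacing $\gamma$ by a power, we may assume that it
is close enough to $1$ for the Shalika germ expansion of $f_v$ to hold at all
stable conjugates of its powers. By the homogeneity of germs \cite{HC},
$SO_v(s^2)$ is then a polynomial in $|s|_v^{-1}$ for integers $s\ge1$. Its
constant term comes from the trivial unipotent class. On an elliptic torus, the
germ of that class is $\vol(T(F_v))^{-1}$ times a non-zero constant which does
not depend on the torus \cite{Rog}. Since $f_v(1)\ne0$, the polynomial is
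non-zero. Replace $\gamma$ by $\gamma^{s^2}$, with $s$ highly divisible at all
places of $S_\tau$. Then $SO_v(l^{2j})=SO_v(1)\neq0$ for all $j\geq0$ and all
$v\in S_\tau$.

Finally let $v\notin S\cup S_\tau$. Write $T(F_v)$ as the product of its
maximal compact subgroup and a lattice $\Gamma_v$. For each $y\in Y_v$ the
group $T(F_v)$ acts on $\Gb(F_v)/\Kb_v$ through the corresponding embedding,
and $\Gamma_v$ acts freely. The element $\gamma$ lies in the maximal compact
subgroup, so a $\Gamma_v$-orbit which is stable under $\gamma^b$ is fixed
pointwise. Hence $SO_v(b)$ is the number of fixed points of $\gamma^b$ on
\[
\coprod_{y\in Y_v}\Gamma_v\backslash\Gb(F_v)/\Kb_v .
\]
This number is positive, because $\gamma\in\Kb_v$. We draw two conclusions.
\begin{itemize}
\item The closure of $\gamma^\Z$ in $T(F_v)$ has finite pro-$l$ part, so the
closure of $\gamma^{l^j\Z}$ is independent of $j$ for large $j$. The same is
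then true of $SO_v(l^j)$.
\item The element $\gamma$ permutes the fixed points of $\gamma^{l^j}$ in
orbits of $l$-power size, so $SO_v(l^j)\equiv SO_v(1)\pmod l$.
\end{itemize}
By the second point, at each $v\notin S\cup S_\tau$ with $SO_v(1)=1$ the factor
$SO_v(l^{2j})$ is an $l$-adic unit for all $j$. There are finitely many other
places, and at each of them $SO_v(l^{2j})$ is non-zero and eventually constant.
So (2) follows from \eqref{eq:class number}.
\end{proof}

\section{The general case}\label{sec:general}
\subsection{}
Let $V$ be the $\Q$-vector space of homomorphisms from the root lattice to
$\Fbar^\times\otimes\Q$, written additively. As $\Delta$ is torsion-free,
$\Delta^\alg$ embeds in $V$. Let $\Omega$ be an algebraic closure of the
fraction field of the domain $k[V]$, and let $\overline{\cD}$ be the reduction
of \eqref{eq:product}.

\begin{prop}\label{prop:generic}
If $\beta=(\beta_\lambda)\in\Omega^\Xi$ is non-zero, then
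$\overline{\cD}(\beta X)\ne1$ in $\Omega[[X]]$.
\end{prop}
\begin{proof}
Choose a finite Galois extension $L/F$ which splits $G$, and which is so large
that the $\beta_\lambda$ are algebraic over $k[V_0]$, where $V_0=V^{G_L}$. Let
$\Omega_0\subset\Omega$ be the field of elements algebraic over $k[V_0]$.
Averaging over $G_L$ gives a decomposition $V=V_0\oplus V_1$. A basis of a
finitely generated subgroup of $V_1$ is algebraically independent over
$k[V_0]$. So the $[y]$ with $y\in V_1$ are linearly independent over
$\Omega_0$.

We discard the cycles having a label $\lambda$ with $\beta_\lambda=0$, since
they contribute the factor $1$. If a cycle of length $m$ corresponds to
$(\gamma',g')$, define its \emph{direction} to be the projection to $V_1$ of
$\frac1mx(\gamma')$, or equivalently of $\frac1me(\gamma')$. Grouping cycles by
direction gives
\[
\overline{\cD}(\beta X)=\prod_{y\in V_1}D_y([y]X),\qquad
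D_y\in1+X\Omega_0[[X]].
\]
It suffices to show that some $D_y\ne1$. Indeed, let $m\ge1$ be the least
degree in which some $D_y$ has a non-zero coefficient $d_y$. Then the
coefficient of $X^m$ in the product is the finite sum $\sum_yd_y[my]$, which is
non-zero.

Let $\lambda$ be a vertex of the convex hull of
$\{\mu\in\Xi:\beta_\mu\ne0\}$. Take $n$ and $\gamma$ as in Proposition
\ref{prop:bounded}, and put $y=\frac1ne(\gamma)\in V$. The $G_L$-average of $y$
is $W$-invariant, hence zero, so $y\in V_1$. No non-trivial element of $W$
fixes $y$, because the $q$-adic valuation of $y$ is the regular cocharacter
$\lambda_q$.

Consider a cycle of direction $y$, with labels $\lambda_1,\dots,\lambda_m$ and
pair $(\gamma',g')$. Write $y'=\frac1me(\gamma')=y+y_0$, where $y_0\in V_0$ is
the $G_L$-average of $y'$. For $\sigma\in G_L$ write $\sigma y=w_\sigma y$ and
$\sigma y'=w'_\sigma y'$, with $w_\sigma,w'_\sigma\in W$. Averaging the second
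equation gives $w'_\sigma y_0=y_0$. Therefore
\[
w'_\sigma y=\sigma y'-y_0=\sigma y=w_\sigma y,
\]
and so $w'_\sigma=w_\sigma$. The $w_\sigma$ exhaust $W$, so $y_0$ is
$W$-invariant, and $y_0=0$. Thus $e(\gamma')=my$ in $V$.

It follows that $\gamma'^{nb}$ and $\gamma^{mb}$ are stably conjugate for some
$b\ge1$. By Lemma \ref{lem:local}(1) at each place of $S$, we get
$\lambda_1+\dots+\lambda_m=m\lambda$. As $\lambda$ is a vertex, every
$\lambda_i$ equals $\lambda$. We also get $x(\gamma')=\frac mnx(\gamma)$ in
$V$. Hence $D_y([y]X)=\overline{D}(\beta_\lambda[\frac1nx(\gamma)]X)$, where
$\overline{D}$ is the reduction of
\[
D(Y)=\prod_{\text{cycles of direction }y}
\det\big(1-Y^{m}M(\gamma',g')\big)\in\cO[[Y]].
\]

It remains to show that $\overline{D}\ne1$. We have seen that the closed paths
of length $bn$ and direction $y$ correspond to the pairs
$(\gamma',g')\in P(bn\lambda)$ with $x(\gamma')=x(\gamma^b)$ in $V$. Since
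$\Delta^\alg$ embeds in $V$, this condition says exactly that $\gamma'$ is
stably conjugate to $\gamma^b$. So the coefficient of $Y^{bn}$ in $-\log D$ is
$H(b)/bn$.

Suppose that $\overline{D}=1$. Then $D-1$ is divisible by a uniformiser of
$\cO$, so the coefficients of $\log D$ have valuations bounded below. But by
Proposition \ref{prop:bounded}(2), the valuation of $H(l^{2j})/l^{2j}n$ tends
to $-\infty$. This contradiction completes the proof.
\end{proof}

To specialise we use the following lemma, in the manner of \cite{Was,Sin}.

\begin{lem}\label{lem:sinnott}
If $R\in k[\Delta]$ is non-zero, then $\chi(R)\neq0$ in $\Flbar$ for almost all
$\chi$.
\end{lem}
\begin{proof}
The values of $\chi$ are $p$-power roots of unity and $p\ne l$, so we may
identify them with their reductions. Enlarge $k$ to contain the $p^2$-th roots
of unity. A $p$-power root of unity $\zeta\notin k$ then has minimal polynomial
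$X^{p^i}-\zeta^{p^i}$ over $k$ for some $i\geq1$, so its trace is zero.

Write $R=\sum r_i[x_i]$ with the $x_i$ distinct and $r_1\ne0$, and let $E$
consist of the elements $(x_i/x_1)^{|k|-1}$ with $i\ne1$. Suppose that $\chi$
is non-trivial on each element of $E$, so that $\chi(x_i/x_1)\notin k$ for
$i\neq1$. The trace of $\chi(R)/\chi(x_1)$ from $k(\chi)$ to $k$ is then
$[k(\chi):k]\,r_1$. This is non-zero because the degree is a power of $p$.
\end{proof}

\begin{thm}\label{thm:density}
Let $\Xi\subset\Lambda$ be any finite set. Then for almost all $\chi$, no
non-zero function $a\mapsto\sum_{\lambda\in\Xi}\beta_\lambda a(\lambda)$ with
$\beta_\lambda\in\Flbar$ vanishes identically on $A(\chi)$.
\end{thm}
\begin{proof}
After a translation we may assume that $\Xi\subset\Lambda^{++}$. By Proposition
\ref{prop:generic}, the homogeneous components of $\overline{\cD}$ of positive
degree have no common non-trivial zero over $\Omega$. By the Nullstellensatz,
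there are $s\ge1$ and a non-zero $R\in k[\Delta^\alg]$ such that the ideal
which they generate in $k[\Delta^\alg][C]$ contains every $RC_\lambda^s$.

By Lemma \ref{lem:sinnott} we may assume that $\chi(R)\ne0$. If
$\beta\in\Flbar^\Xi$ is non-zero, Proposition \ref{prop:det} then shows that
$\det(1-X\sum\beta_\lambda U_\lambda)\ne1$ on $\cS(\chi)\otimes\Flbar$. So the
$U_\mu$ have a common eigenvector whose eigenvalues $a(\mu)$ satisfy
$\sum\beta_\lambda a(\lambda)\ne0$. In particular $a(\lambda)\ne0$ for some
$\lambda\in\Lambda^{++}$. For any $\mu\in\Lambda^+$ the element $b\lambda-\mu$
is dominant for large $b$, so $a(\mu)\ne0$. Thus $a$ extends to a point of
$A(\chi)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro general}]
Here $Z=1$. The type $\tau$ is as in Section \ref{sec:det}, after choosing a
lattice. The weight $\xi$ is an irreducible algebraic representation of
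$\prod_{F\hookrightarrow\Qlbar}G_{\Qlbar}$; let $\nu$ be its lowest weight with
respect to the $B_v$ for $v|l$. Let $L_\xi$ be the $\Zlbar$-lattice given by the
tensor product of the Weyl modules. For $\lambda\in\Lambda^+$, let
$\varpi^\lambda$ act on $L_\xi$ by $\nu^{-1}\xi$, through its components above
$l$. The forms of weight $\xi$ and their normalised $U$-operators are defined
as in Section \ref{sec:det}, with $r=1$ and with $L_\xi$ in place of $\theta$.
Thus $U_\lambda f(g)=\sum_u u\varpi^\lambda\cdot f(gu\varpi^\lambda)$.

Let $\theta$ be the Teichm\"uller lift of the reduction of $\nu$ at the places
above $l$, and trivial at the other places of $\Sigma$. The projection of
$L_\xi\otimes\Flbar$ onto its lowest weight line is equivariant for the Iwahori
subgroups and the $\varpi^\lambda$. As $G(F)$ acts freely on $G(\A_f)/J_n$, it
induces a $U$-equivariant surjection from the reduction of the forms of weight
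$\xi$ onto $\cS(\chi)\otimes\Flbar$. Systems of eigenvalues lift to
characteristic zero by \cite[Lemme 6.11]{DS}, so $A(\chi)\subset A_\xi(\chi)$.
Now apply Theorem \ref{thm:density}, with $\Xi$ the set of monomials of degree
at most $d$.
\end{proof}

\section{The case of Hilbert modular forms}\label{sec:GL2}
\subsection{}
We end by deducing Theorem \ref{thm:intro GL2}. The uniformity in Theorem
\ref{thm:density} lets us discard the Eisenstein and dihedral eigensystems,
because their number is bounded as $\chi$ varies.

\begin{proof}[Proof of Theorem \ref{thm:intro GL2}]
Let $G$ be the multiplicative group of the quaternion algebra ramified exactly
at $\Sigma'$ and the infinite places. Take $K^S$ maximal and $\tau$ trivial,
and identify $\Lambda$ with $\Z^S$ using the elements $\diag(\varpi_v,1)$. As
$p\ge5$, the group $\PGL_2(\Q_p)$ has no element of order $p$. So we may take
$c=1$ and $\Delta=1+p\Z_p$.

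Let $\eta$ be the Teichm\"uller lift of $\delta\overline{\varepsilon}$. It is
totally even and unramified outside $\Sigma$. Identify $\alpha_v$ and $\chi$
with their Teichm\"uller lifts, and put
\[
\psi=\eta^{-1},\qquad\theta_v(\diag(a,d))=\alpha_v(d/a)\,\eta_v(d)^{-1}.
\]

Let $\chi\ne1$ and $a=(a_v)_{v\in S}\in A(\chi^{-1})$. By \cite[Lemme
6.11]{DS}, $a$ lifts to the $U$-eigenvalues of a form in some automorphic
representation of $G$. This representation is not one-dimensional, because
$\chi^2\neq1$. It therefore corresponds to a cuspidal representation $\pi$ of
$\GL_2(\A_F)$ of parallel weight two, and so to a Galois representation $\rho$
of determinant $\eta\varepsilon^{-1}$. Let $\rhobar$ be its semisimplified
reduction.

We use local-global compatibility, due to \cite{Car,Tay} for $v\nmid l$ and to
\cite{Wil88,Hid89} for ordinary forms at $v|l$. For $v\in S$ it shows that
$\rho|_{G_{F_v}}$ has a one-dimensional subquotient $\widetilde{\phi}_v$. This
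character sends $\varpi_v$ to the eigenvalue of $U_v$, and on $\cO_v^\times$ it
is $\alpha_v$ for $v\in\Sigma$ and an extension of $\chi$ for $v=q$. If $v|l$,
it is a subrepresentation and $\rho$ is ordinary at $v$. Its reduction $\phi_v$
has $\phi_v(\varpi_v)=a_v$. Inertia acts unipotently at the place in $\Sigma'$,
and trivially at the remaining finite places.

If $v\in\Sigma$ and $\pi_v$ is a twist of the Steinberg representation, then
$\widetilde{\phi}_v^{\,2}=\eta_v$. We multiply $\Phi$ by
$\prod_{v\in\Sigma}(X_v^2-\overline{\eta}_v(\varpi_v))$. Then $\Phi(a)\ne0$
forces $\rho$ to be potentially crystalline, and (1) and (2) hold whenever
$\Phi(a)\neq0$.

Next we bound the number of $\rhobar$ which fail (3). The projective image of
inertia at $q$ contains an element whose order is divisible by that of $\chi$.
So if $\chi$ has large order, Dickson's classification \cite[Theorem
2.47]{DDT} shows that such a $\rhobar$ is reducible or dihedral. It is then
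either $\phi\oplus\delta\phi^{-1}$ for a character $\phi$ of $G_K$ with $K=F$,
or induced from a character $\phi$ of $G_K$ with $K/F$ quadratic. In the second
case $K/F$ is unramified at the finite places outside $S\cup\Sigma'$, so there
are finitely many possible $K$.

On an inertia group above $v\in S$, the character $\phi$ agrees with $\phi_v$
or $\delta\phi_v^{-1}$, and it is unramified at the other finite places. Since
$\chi$ has $p-1$ extensions to $\Z_p^\times$, there are boundedly many
possibilities for the restrictions of $\phi$ to the inertia groups. The narrow
class group of $K$ is finite. Hence at most $B$ of the $\rhobar$ fail (3), with
$B$ independent of $\chi$.

Suppose now that $\chi$ has large order and that fewer than $N$
representations satisfy (1)--(3). Each $\rhobar$ arises from at most $2^{|S|}$
points $a$. So at most $d=2^{|S|}(N+B)$ points of $A(\chi^{-1})$ have
$\Phi(a)\ne0$, and some non-zero polynomial $\Psi(X_q)$ of degree at most $d$
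vanishes at all of them. Then $\Phi\Psi$ is non-zero and vanishes on
$A(\chi^{-1})$, and its monomials lie in a finite set independent of $\chi$. By
Theorem \ref{thm:density} this can happen for only finitely many $\chi$.
\end{proof}

\end{document}
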